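\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\sa}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\oa}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Damped flows in physical vacuum]{Global Solutions with Large Data and Sharp Asymptotics of Vacuum Boundaries for Isentropic Inviscid Flows with Damping}
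\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the physical vacuum free boundary problem for the compressible Euler equations with damping coefficient $\mu(1+t)^{-\la}$, $-1\le\la<1$, for every dimension $n$ and every $\ga>1$, without symmetry. We prove that smooth solutions are global near every affine motion, of any size. For large $\mu$ we prove that they are global for any smooth initial velocity and any initial density whose porous media evolution is smooth. This includes all densities with concave sound speed and, in one dimension, all smooth physical vacuum densities on an interval. We also determine the asymptotics of these solutions. For constant damping, the Hausdorff distance from the vacuum boundary to a translate of the Barenblatt sphere is $O(t^{-1/(n(\ga-1)+2)})$, this rate is optimal for $n\ge2$, and the flow has an asymptotic expansion to all orders.
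\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the following free boundary problem for a polytropic gas in $\R^n$, $n\ge1$:
\begin{subequations}\label{euler}
\begin{align}
&\pl_t\rho+\dv(\rho u)=0 &&\text{in }\Omega(t),\\
&\pl_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\ga=-b(t)\rho u&&\text{in }\Omega(t),\\
&\rho>0\ \text{ in }\Omega(t),\qquad \rho=0&&\text{on }\pl\Omega(t),\\
&(\rho,u)=(\rho_0,u_0)&&\text{on }\Omega(0).
\end{align}
\end{subequations}
The boundary $\pl\Omega(t)$ moves with the velocity $u$, and
\[
\ga>1,\qquad b(t)=\mu(1+t)^{-\la},\qquad \mu>0,\qquad -1\le\la<1 .
\]
The main case is constant damping, $\la=0$. We put
\[
\iota=(\ga-1)^{-1},\qquad q=n(\ga-1)+2,\qquad h=(\iota+1)\rho^{\ga-1},
\]
so that the enthalpy $h$ is a multiple of the squared sound speed. Throughout, $\overline{\Omega(0)}$ is diffeomorphic to a closed ball, $h_0$ and $u_0$ are $C^\infty$ on $\overline{\Omega(0)}$, and the \emph{physical vacuum} condition $\nabla h_0\ne0$ holds on $\pl\Omega(0)$.

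Dropping the inertial terms gives Darcy's law $bu=-\nabla h$ and the porous media equation
\begin{equation}\label{pme}
\pl_\tau\rho=\Delta\rho^\ga,\qquad \tau(t)=\int_0^t\frac{dt'}{b(t')}.
\end{equation}
Let $B$ be the unit ball and $\sa(y)=(1-|y|^2)/2$. The dilation $(h,u)\mapsto(R^2h,Ru)(t,x/R)$ preserves \eqref{euler}, so we normalize the mass by $\int h_0^\iota\,dx=\int_B\sa^\iota dy$. The Barenblatt solution of \eqref{pme} with this mass has enthalpy
\[
\nu^{2-q}\sa_+(x/\nu),\qquad \nu=(1+q\tau)^{1/q}.
\]

T.-P. Liu \cite{Liu} found spherically symmetric solutions of \eqref{euler} with $\la=0$ that behave like the Barenblatt solution for large time. This raised the question whether other solutions exist globally and do the same. For small perturbations of the Barenblatt solution, Luo and Zeng \cite{LZ} answered it in one dimension, and Zeng \cite{Z1} under spherical symmetry; the leading term of the vacuum boundary in these two cases was found in \cite{Z3}. Without symmetry, Zeng \cite{Z2} proved almost global existence for $n=3$, $\la=0$, and recently \cite{Z4} global existence for $n=2,3$, $0\le\la<1$.

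The paper \cite{Z4} is the closest earlier work, and the strongest known to us. It leaves two questions open. First, its data must be close to the Barenblatt data. Second, it bounds the distance between the flow and the Barenblatt flow by $C(\epsilon+o(1))\nu(t)$, where $\epsilon$ is the size of the perturbation. This bound grows as fast as the radius of the gas, and it does not locate the vacuum boundary.

We address both questions, for all $n\ge1$, $\ga>1$ and $-1\le\la<1$.
\begin{itemize}
\item Solutions are global near every affine motion, however eccentric, fast or rapidly rotating (Theorem \ref{T1}).
\item No closeness to a special solution is needed when the damping is strong. It is enough that the solution of \eqref{pme} with the same initial density is smooth (Theorem \ref{T2}).
\item For all these solutions the vacuum boundary approaches a sphere, at a distance of the order of the \emph{inverse} of its radius. This is optimal for $n\ge2$. For $\la=0$ we obtain an expansion to all orders (Theorem \ref{T3}).
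\end{itemize}

The main difficulty is that changes of particle labels form an infinite-dimensional family of equilibria, so the Lagrangian perturbation does not decay. In \cite{Z4} this is overcome by estimating the time-differentiated equation. We use no time derivatives as commutators. Instead we commute with Lie derivatives along rotations, which makes the linear error terms triangular. The result is a tame energy inequality that holds for large solutions, is uniform in the strength of the damping, and allows only slow growth near equilibrium. The entropy inequality for \eqref{pme} gives decay in the lowest norm, and interpolation closes the argument. Relabeling the particles by their final positions then leads to the sharp asymptotics.

We close the introduction with the sources of our tools. Local well-posedness without damping is due to Coutand and Shkoller \cite{CS}, Jang and Masmoudi \cite{JM}, and Ifrim and Tataru \cite{IT}. The weighted norms and the splitting of the energy into gradient, divergence and curl come from \cite{JM}, as used on the ball in \cite{HJ,SS,Z2}. Undamped affine motions were studied by Sideris \cite{Si} and proved stable in \cite{HJ,SS}. The corrected radius $\ta$ below is that of \cite{LZ,Z2}; for time-dependent damping see also \cite{Pan}. For \eqref{pme} we use the entropy inequality of \cite{CT,Ot} and the regularity results of \cite{AV,DHL,KKV}. The spectrum in Section \ref{S8} was computed by Seis \cite{Se1}. Higher order asymptotics for \eqref{pme} were obtained by Angenent \cite{An} and Seis \cite{Se2}, and Theorem \ref{T3} is a counterpart of these results for \eqref{euler}. For the strong damping limit of weak solutions see \cite{LT}.

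\section{Reformulation of the problem and main results}
\subsection{Lagrangian variables and rescaling}
An \emph{embedding} is an injective $C^1$ map $\bar B\to\R^n$ with positive Jacobian determinant. It is \emph{$K$-bi-Lipschitz} if it and its inverse are $K$-Lipschitz. By Lemma \ref{labels} below, there is a smooth embedding $x_0$ onto $\overline{\Omega(0)}$ with $h_0(x_0)=\sa(\det Dx_0)^{1-\ga}$. Let $x(t,y)$ be the flow of $u$ starting from $x_0(y)$, and let $x_1=u_0(x_0)$. Then $h(t,x)=\sa(\det Dx)^{1-\ga}$, and \eqref{euler} becomes
\begin{equation}\label{lag}
x_{tt}+bx_t=\cF(x):=-(Dx)^{-T}\nabla\big(\sa(\det Dx)^{1-\ga}\big),\qquad (x,x_t)|_{t=0}=(x_0,x_1).
\end{equation}
A \emph{solution} is always $C^\infty$ up to $\pl B$, and is an embedding at each time. A \emph{relabeling} is an orientation preserving diffeomorphism $\chi$ of $\bar B$ that preserves $\sa^\iota dy$. If $x$ is a solution and $\chi$ is a smooth relabeling, then $x\circ\chi$ is a solution with the same $(\rho,u)$.

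The solution with the Barenblatt data $(y,y/\mu)$ is $\ta(t)y$, where
\begin{equation}\label{theta}
\ta''+b\ta'=\ta^{1-q},\qquad\ta(0)=1,\quad\ta'(0)=1/\mu .
\end{equation}
By Lemma \ref{ode}, $\ta$ increases to infinity and $\ta/\nu\to1$. Set
\[
s=\log\ta,\qquad x=\ta\,\eta(s,y),\qquad \ve(s)=\ta^{q-2}(\ta')^2,\qquad N(\eta)=\eta-\cF(\eta).
\]
Since $x_t=\ta'(\eta+\eta_s)$ and $\cF(\ta\eta)=\ta^{1-q}\cF(\eta)$, equation \eqref{lag} is equivalent to
\begin{equation}\label{eq}
\ve\eta_{ss}+(1+\ve)\eta_s+N(\eta)=0 .
\end{equation}

\subsection{Main results}
We call a solution \emph{uniformly regular} if it is global, the maps $\eta(s)$ are uniformly bi-Lipschitz, and they are bounded in $C^j(\bar B)$ for every $j$. Let $\cG_\mu$ be the set of smooth data $(x_0,x_1)$ whose solution is uniformly regular. In all three theorems, $n\ge1$, $\ga>1$ and $-1\le\la<1$.

\begin{thm}\label{T1}
Let $\mu>0$. The set $\cG_\mu$ contains all affine data $(A_0y,A_1y)$ with $\det A_0>0$. It is open among smooth data in the $C^{k_*}\times C^{k_*}$ topology, where $k_*$ depends only on $n$ and $\ga$.
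\end{thm}

We say that $\rho_0$ has a \emph{smooth Darcy evolution} if, for the solution of \eqref{pme} with datum $\rho_0$ and for all $\tau>0$, the positivity sets form a smooth family of smooth domains, $h$ is smooth up to the free boundary, and $\nabla h\neq0$ there. In that case $x^0(\tau,y)$ denotes the flow of $-\nabla h$ starting from $x_0(y)$.

\begin{thm}\label{T2}
Suppose that $\rho_0$ has a smooth Darcy evolution. This is always true if $n=1$, and it is true for every $n$ if $\Omega(0)$ is convex and the sound speed is concave on it. Then for every smooth $u_0$ there is $\mu_0$ such that $(x_0,x_1)\in\cG_\mu$ for all $\mu\ge\mu_0$. Moreover, for every $j$,
\begin{equation}\label{relax}
\lim_{\mu\to\infty}\ \sup_{t\ge0}\ \nu(t)^{-1}\big\|x(t)-x^0(\tau(t))\big\|_{C^j(\bar B)}=0 .
\end{equation}
\end{thm}

The center of mass $x_c(t)$ solves $x_c''+bx_c'=0$, so it converges to
\[
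x_\infty=x_c(0)+x_c'(0)\int_0^\infty e^{-\int_0^tb}\,dt .
\]
Put $\bar\rho_0=(\sa/(\iota+1))^\iota$, $a_*=\min\{3,q,3-\la\}>2$, and
\[
\Lambda_{l,j}=l+2j+(\ga-1)j(2j+2l+n-2),\qquad l,j\ge0\quad(l\le1\text{ if }n=1).
\]

\begin{thm}\label{T3}
Let $(x_0,x_1)\in\cG_\mu$. There are a smooth relabeling $\chi$ and a symmetric trace-free matrix $Q$ such that $X(t,y)=x(t,\chi(y))$ has the following properties as $t\to\infty$. The error terms are measured in any $C^j(\bar B)$.

{\rm(i)} For every $a<a_*$,
\begin{align*}
X&=x_\infty+\ta\big(y+\ta^{-2}Qy+O(\ta^{-a})\big),\\
u(t,X)&=\ta'\big(y-\ta^{-2}Qy+O(\ta^{-a})\big),\qquad
\rho(t,X)=\ta^{-n}\bar\rho_0(y)\big(1+O(\ta^{-a})\big).
\end{align*}

{\rm(ii)} With $d_H$ the Hausdorff distance and $|Q|$ the operator norm,
\begin{equation}\label{haus}
\lim_{t\to\infty}\ta(t)\,d_H\big(\pl\Omega(t),\ \pl B_{\ta(t)}(x_\infty)\big)=|Q| .
\end{equation}
If $\la=0$, one may replace $\ta$ by the Barenblatt radius $\nu$ in \eqref{haus}. If $n\ge2$, there are affine data arbitrarily close to $(y,y/\mu)$ for which $Q\ne0$.

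{\rm(iii)} If $\la=0$, then for every $a$,
\[
X=x_\infty+\nu\Big(y+\sum\nu^{-\Lambda}(\log\nu)^iP_{\Lambda,i}(y)+O(\nu^{-a})\Big).
\]
The sum is finite, the $P_{\Lambda,i}$ are polynomial vector fields, and each $\Lambda$ is a sum of numbers $\Lambda_{l,j}\ge2$.
\end{thm}

\begin{rmk}
In the setting of \cite{Z2}, where $n=3$ and $b=1$, the vacuum boundary is within $O(t^{-1/(3\ga-1)})$ of the Barenblatt sphere centered at $x_\infty$, and the exponent cannot be improved. Theorem \ref{T2} also gives a result for $b=1$. If $(\rho,u)$ solves \eqref{euler} with $b=\mu$, then $(\mu^{-2\iota}\rho,\mu^{-1}u)(t/\mu,x)$ solves it with $b=1$. So the data $(\delta^{2\iota}\rho_0,\delta u_0)$ have global solutions for small $\delta$, and a dilation restores any prescribed mass. The initial domain can have the shape of any smooth convex body.
\end{rmk}

\begin{rmk}
We work with $C^\infty$ data, and $k_*$ is larger than the number of derivatives used in \cite{Z2,Z4}. We do not optimize $k_*$ or estimate $\mu_0$. We make no claim for $\la\ge1$, or for $\la<-1$, where the time $\tau$ stays bounded.
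\end{rmk}

\section{A priori estimate}
We write $\oa=\eta-y$, $v=\eta_s$, $G=D\eta$ and $J=\det G$. The letter $Z$ stands for any of the fields $y_i\pl_j-y_j\pl_i$. Let $\|f\|_{(p)}^2=\int_B\sa^p|f|^2dy$, and
\[
\|f\|_k^2=\sum_{a+l\le k}\|\pl^aZ^lf\|_{(\iota+a)}^2,\qquad
[f]_k^2=\sum_{a+l\le k}\|\pl^aZ^lf\|_{(\iota+1+a)}^2 ,
\]
where all derivatives of the indicated type are summed. The inner product of $\|\cdot\|_0$ is $\langle\cdot,\cdot\rangle$. We fix the integers
\[
n_0=3n+\lceil\iota\rceil+1,\qquad m=2n_0+2,\qquad k_0=2m+n_0+5 .
\]
Constants may always depend on $n,\ga,\la$ and the number of derivatives involved, and $A\sim A'$ means $A\les A'\les A$. The curl is measured by
\[
\Theta(f,g)=(Df)^TDg-(Dg)^TDf,\qquad V=\Theta(v,\eta).
\]

We state the estimate for the equation
\begin{equation}\label{gen}
\ve(s)\eta_{ss}+\beta(s)\eta_s+N(\eta)=\kappa\eta,\qquad \ve>0,\quad\kappa\in\{0,1\},
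\end{equation}
with smooth coefficients. It contains \eqref{eq}, and also \eqref{lag} with or without damping ($\ve=\kappa=1$).

\begin{thm}\label{apriori}
Let $k\ge k_0$, $K\ge1$ and $\delta>0$. There are functionals
\[
E\sim\ve\|v\|_k^2+\|\oa\|_k^2+[D\oa]_k^2,\qquad \mathcal D\sim\|v\|_k^2,
\]
such that a solution of \eqref{gen} satisfies
\begin{equation}\label{energy}
E_s+\Big(\beta-\frac{\ve_s}2-\frac14\Big)\mathcal D\le\delta E+C\big(\|\oa\|_m^2+\|v\|_m\big)E+C[V]_kE^{1/2}+C\kappa(1+E)
\end{equation}
as long as $\eta$ is $K$-bi-Lipschitz and $\|\oa\|_m\le K$. The constants depend on $k,K,\delta$, but not on $\ve,\beta$. Moreover $\ve\mathcal D\le2E$, and $E$ does not increase when $v$ is multiplied by a number in $(0,1)$.
\end{thm}

The proof is in Section \ref{S4}. The rest of this section collects preliminary facts.

\subsection{Weighted inequalities}
We use Hardy's inequality (see \cite[Lemma 3.2]{Z2}; the proof is the same in every dimension):
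\begin{equation}\label{hardy}
\|f\|_{(p)}\les\|f\|_{(p+2)}+\|\pl f\|_{(p+2)},\qquad p>-1 .
\end{equation}

\begin{lem}\label{weighted}
We have
\begin{gather}
[\pl f]_j\les\|f\|_{j+1},\qquad [f]_j\les\|f\|_j\les\|f\|_{C^j}\les[f]_{2j+n_0},\label{emb}\\
\sa^{a/2}|\pl^aZ^lf|\les[f]_{a+l+n_0},\label{point}\\
\|f\|_j\les\|f\|_i^{\frac{k-j}{k-i}}\|f\|_k^{\frac{j-i}{k-i}},\qquad i\le j\le k,\ i<k.\label{interp}
\end{gather}
Inequality \eqref{interp} also holds for the norms $[\,\cdot\,]_j$.
\end{lem}

\begin{proof}
The commutator $[\pl,Z]$ is a constant vector field, which gives the first inequality. The next two are clear. Put $N_0=\lceil\iota\rceil+1$. Applying \eqref{hardy} $i+N_0$ times to $\|\pl^if\|_{(0)}$ gives $\|f\|_{H^i}\les[f]_{2i+N_0}$. Hence $\|f\|_{C^j}\les[f]_{2j+2n+N_0}$. This proves \eqref{emb}, and also \eqref{point} when $a<n$.

Let $a\ge n$ and $g=\pl^aZ^lf$. Sobolev's inequality on the ball of radius $\sa(y)/2$ about $y$, followed by \eqref{hardy}, gives
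\[
\sa^{a/2}|g|\les\sum_{j\le n}\|\pl^jg\|_{(a-n+2j)}\les\sum_{j\le n+N_0}\|\pl^jg\|_{(a+n+2N_0)}\les[f]_{a+l+n_0}.
\]

For \eqref{interp} it suffices, by the usual induction, to show $\|f\|_j^2\les\|f\|_{j-1}\|f\|_{j+1}$. Consider a term with $a+l=j$. If $a=0$, integrate one $Z$ by parts. If $a\ge1$, put $g=Z^lf$ and integrate one $\pl$ by parts:
\[
\|\pl^ag\|_{(\iota+a)}^2\les\|\pl^{a-1}g\|_{(\iota+a-1)}\big(\|\pl^{a+1}g\|_{(\iota+a+1)}+\|\pl^ag\|_{(\iota+a-1)}\big).
\]
Then apply \eqref{hardy} to the last term. The same argument works with $\iota+1$ in place of $\iota$.
\end{proof}

Write $Z=(My)\cdot\nabla$ with $M$ skew-symmetric. The corresponding Lie derivative is $\cL f=Zf-Mf$ on vector fields and $\cL T=ZT-MT+TM$ on matrix fields. We denote by $\Gamma$ any operator $\pl^\alpha\cL_1\cdots\cL_l$, and put $a(\Gamma)=|\alpha|$ and $|\Gamma|=|\alpha|+l$. Replacing $Z$ by $\cL$ gives equivalent norms and preserves \eqref{point}.

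\begin{lem}\label{product}
Let $k\ge k_0$ and $r=m-1$, and write $a=\sum_ia(\Gamma_i)$.

{\rm(a)} If $j\ge2$, $|\Gamma_i|\le k$ and $\sum|\Gamma_i|\le k+1$, then $\big\|\prod_{i=1}^j|\Gamma_iT|\big\|_{(\iota+1+a)}\les[T]_r^{j-1}[T]_k$.

{\rm(b)} If $|\Gamma_1|\le k-1$ and $|\Gamma_1|+|\Gamma_2|\le k$, then
$\big\||\Gamma_1S||\Gamma_2T|\big\|_{(\iota+1+a)}\les[S]_r[T]_k+[S]_{k-1}[T]_r$.
\end{lem}

\begin{proof}
Keep a factor of highest order in $L^2$ and apply \eqref{point} to the others. This gives a product of norms with indices $r_i$, where $r_i=|\Gamma_i|$ for the chosen factor and $r_i=|\Gamma_i|+n_0\le k-1$ otherwise. If at most one $r_i$ exceeds $r$, we are done. Otherwise, since $r=2n_0+1$, in case (a)
\[
\sum(r_i-r)_+\le k+1-2(r-n_0)=k-r .
\]
When we interpolate between $r$ and $k$, the total power of $[T]_k$ is therefore at most one. This proves (a). In case (b), $r_1+r_2-2r\le k-1-r$. Interpolation bounds the product by $([S]_{k-1}[T]_r)^\vartheta([S]_r[T]_k)^{1-\vartheta}$ for some $\vartheta\in[0,1]$.
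\end{proof}

\subsection{The background motion}
From now on $c=\min\{1,1-\la\}$, so that $a_*=\min\{q,2+c\}$.

\begin{lem}\label{ode}
Fix $\mu_1>0$. Uniformly for $\mu\ge\mu_1$, we have $\ta\sim\nu\les1+t$, $\ta'\sim\nu'$, and
\begin{equation}\label{eps}
\ve+|\ve_s|\les\mu^{-1}e^{-cs},\qquad |\ta^q/\nu^q-1|\les\mu^{-1}.
\end{equation}
Also $\ta/\nu\to1$ as $t\to\infty$, and $|\ta^q-\nu^q|\les\log(1+t)$ if $\la=0$.
\end{lem}

\begin{proof}
Put $\phi=1/((1+t)b)=\mu^{-1}(1+t)^{\la-1}$. We first note a comparison principle: if $f>0$, $|f'|\les f/(1+t)$, $z'+bz=bf$ and $z(0)=f(0)$, then $z\sim f$. Indeed $R=z/f$ solves $R'=b(1-R+O(\phi)R)$, and $\phi$ is small outside a compact set of values of $(t,\mu)$.

Clearly $\ta$ is global and $\ta'>0$. Let $p=b\ta'\ta^{q-1}$, so that $(\ta^q)'=p(\nu^q)'$. On $[0,t]$ the right side of \eqref{theta} is at least $\ta(t)^{1-q}$. Comparison with $f=1/b$ gives $p\gtrsim1$, and hence $\ta\gtrsim\nu$. The right side of \eqref{theta} is then $\les\nu^{1-q}=b\nu'$. Since $b\nu^q\gtrsim1+t$, we may take $f=\nu'$, and we get $\ta'\les\nu'$. Thus $\ta\sim\nu$, $p\sim1$, and $\ve=p^2b^{-2}\ta^{-q}\les\phi$.

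Differentiation gives
\[
(p-1)'+b(p-1)=b\big((q-1)\ve-\la\phi p\big),\qquad \ve_s=2(1-p)+(q-2)\ve .
\]
As $p(0)=1$, comparison with $f=\phi$ yields $|p-1|\les\phi$, and so $|\ve_s|\les\phi$. Since $\nu^q\les(1+t)^2$ and $q>2$, we have $e^s\les1+t$ and $\phi\les\mu^{-1}e^{-cs}$. The remaining claims follow from $(\ta^q-\nu^q)'=(p-1)(\nu^q)'$ and $\nu\to\infty$.
\end{proof}

We shall often use the following elementary fact. Let $a\ge0$, $\ve\to0$ and $\beta\ge1/2$ for large $s$. Then
\begin{equation}\label{fast}
\ve z_s+\beta z=O(e^{-as})\quad\Longrightarrow\quad z=O(e^{-as}),
\end{equation}
because $(e^{as}|z|)_s\le\ve^{-1}(C-e^{as}|z|/4)$ for large $s$. This applies in any $C^j(\bar B)$.

\subsection{Changes of labels}
Part (a) below is Moser's argument \cite{Mo}, adapted to a density that vanishes on the boundary.

\begin{lem}\label{labels}
{\rm(a)} Let $f\in C^\infty(\bar B)$ be positive, with $\int\sa^\iota(f-1)=0$. There is a smooth diffeomorphism $\chi$ of $\bar B$ with $(\sa^\iota f)(\chi)\det D\chi=\sa^\iota$. It tends to the identity in $C^j$ as $f\to1$ in $C^{j+1}$.

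{\rm(b)} Every relabeling of class $C^{j+2}$ is a $C^j$ limit of smooth relabelings.

{\rm(c)} Every $C^2$ embedding $\eta$ with $N(\eta)=0$ is a relabeling.
\end{lem}

\begin{proof}
(a) Let $\varphi(r)$ be a cutoff that equals $1$ near $r=1$ and vanishes for $r\le1/2$. For $|\xi|=1$ put
\[
Y_1(r\xi)=-\frac{\varphi(r)\,\xi}{r^{n-1}\sa^{\iota+1}}\int_r^1\big(\sa^\iota(f-1)\big)(r'\xi)\,r'^{\,n-1}dr' .
\]
The substitution $r'=1-\vartheta(1-r)$ shows that $Y_1$ is smooth on $\bar B$. The function $\sa^\iota(f-1)-\dv(\sa^{\iota+1}Y_1)$ has mean zero and is supported in a fixed smaller ball. By Bogovskii's formula it is the divergence of a smooth compactly supported field. So we obtain a smooth $Y$ with $\dv(\sa^{\iota+1}Y)=\sa^\iota(f-1)$ and $\|Y\|_{C^j}\les\|f-1\|_{C^j}$.

Let $f_\vartheta=1+\vartheta(f-1)$. The field $-\sa Y/f_\vartheta$ vanishes on $\pl B$ and transports the densities $\sa^\iota f_\vartheta$, $0\le\vartheta\le1$. Its flow at time one is $\chi$.

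(b) Approximate the relabeling in $C^{j+2}$ by smooth diffeomorphisms $\psi$ of $\bar B$. Then $f=(\sa(\psi)/\sa)^\iota\det D\psi\to1$ in $C^{j+1}$, and $\psi\circ\chi$ is a smooth relabeling.

(c) We have
\begin{equation}\label{grad}
G^TN(\eta)=\nabla\big(|\eta|^2/2+\sa J^{1-\ga}\big).
\end{equation}
So $\sa J^{1-\ga}=(R^2-|\eta|^2)/2$ for some $R>0$. The set $\eta(B)$ is open and relatively closed in $B_R$, and hence equals $B_R$. The map $\eta$ carries $\sa^\iota dy$ to $((R^2-|z|^2)/2)^\iota dz$. Comparing masses gives $R=1$.
\end{proof}

To construct $x_0$, take any smooth embedding $\psi$ onto $\overline{\Omega(0)}$, apply (a) to $f=(h_0(\psi)/\sa)^\iota\det D\psi$, and set $x_0=\psi\circ\chi$.

\section{Energy and curl estimates}\label{S4}
\subsection{Basic identities}
Let $W(G)=\ga^{-1}(\det G)^{1-\ga}$, so that $W'(G)=-(\iota+1)^{-1}J^{1-\ga}G^{-T}$. For a matrix field $T$ put
\[
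(\dv_aT)^i=\sa^{-\iota-a}\pl_k(\sa^{\iota+a+1}T^{ik})=\sa\pl_kT^{ik}-(\iota+a+1)y_kT^{ik}.
\]
The Piola identity gives $\cF(\eta)=\dv_0W'(G)$. Since $\cF(y)=y$,
\begin{equation}\label{N}
N(\eta)=\oa-\dv_0\big(W'(G)-W'(I)\big),\qquad N'(\eta)F=F-\dv_0\big(W''(G)DF\big).
\end{equation}
The operations $D$, $\dv_a$, $W'$ and $\Theta$ are equivariant under $f\mapsto R^{-1}f(Ry)$, $T\mapsto R^{-1}T(Ry)R$, for $R\in SO(n)$. Hence $\cL$ commutes with $D$ and $\dv_a$, and it obeys the chain rule on $W'(G)$ and the Leibniz rule on $\Theta$. Also $\cL I=0$. For ordinary derivatives,
\begin{equation}\label{comm}
\pl_j(\dv_aT)^i=(\dv_{a+1}\pl_jT)^i+(y_k\pl_j-y_j\pl_k)T^{ik}-(\iota+a+1)T^{ij}.
\end{equation}

By \eqref{grad}, $\Theta(N(\eta),\eta)=0$. Since $\Theta(f,f)=0$, a solution of \eqref{gen} satisfies
\begin{equation}\label{curl}
\ve V_s+\beta V=0 .
\end{equation}

\subsection{The linear estimate}
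For matrices $T_1,T_2$ put $H_i=T_iG^{-1}$ and
\[
\mathcal Q_G[T_1,T_2]=\frac{J^{1-\ga}}{\iota+1}\big(H_1:H_2+(\ga-1)\tr H_1\tr H_2\big).
\]
This form is positive definite. The form $W''(G)$ is given by the same formula with $\tr(H_1H_2)$ in place of $H_1:H_2$. Therefore
\begin{equation}\label{split}
W''(G)[T_1,T_2]=\mathcal Q_G[T_1,T_2]-\frac{J^{1-\ga}}{2(\iota+1)}(H_1-H_1^T):(H_2-H_2^T).
\end{equation}

\begin{lem}\label{linear}
Let $\eta(s)$ be any smooth family of $K$-bi-Lipschitz embeddings, and let $F$ be a smooth solution of
$\ve F_{ss}+\beta F_s+F-\dv_a(W''(G)DF)=R$. Put
\[
e=\frac12\int_B\sa^{\iota+a}\big(\ve|F_s|^2+|F|^2+\sa\,\mathcal Q_G[DF,DF]\big)dy .
\]
Then, with $C=C(K)$,
\[
e_s+\Big(\beta-\frac{\ve_s}2\Big)\|F_s\|_{(\iota+a)}^2\le\|R\|_{(\iota+a)}\|F_s\|_{(\iota+a)}+C\|G_s\|_{L^\infty}e+C\|\Theta(F_s,\eta)\|_{(\iota+a+1)}e^{1/2}.
\]
\end{lem}

\begin{proof}
Multiply the equation by $\sa^{\iota+a}F_s$, integrate by parts, and use \eqref{split} with $T_1=DF$ and $T_2=DF_s$. The time derivative of the coefficients of $\mathcal Q_G$ gives the second term on the right. The identity $\Theta(F_s,\eta)=G^T(H_2^T-H_2)G$ gives the third.
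\end{proof}

\subsection{Proof of Theorem \ref{apriori}}
Let $|\Gamma|\le k$, $a=a(\Gamma)$, $F=\Gamma\oa$ and $T=W'(G)-W'(I)$. Let $e_\Gamma$ be the energy of $F$ from Lemma \ref{linear}. Applying $\Gamma$ to \eqref{gen} gives the equation of that lemma with
\[
R=\dv_aR_1^\Gamma+R_2^\Gamma+\kappa\Gamma\eta,\qquad R_1^\Gamma=\Gamma T-W''(G)\Gamma D\oa,\qquad R_2^\Gamma=\Gamma\dv_0T-\dv_a\Gamma T .
\]

\emph{Step 1: the nonlinear remainder.} If $|\Gamma|=1$, then $R_1^\Gamma=0$. If $|\Gamma|\ge2$, the chain rule writes $R_1^\Gamma$ as a sum of terms $W^{(j+1)}(G)[\Gamma_1D\oa,\dots,\Gamma_jD\oa]$ with $j\ge2$, $|\Gamma_i|\ge1$, $\sum|\Gamma_i|=|\Gamma|$ and $\sum a(\Gamma_i)=a$. If $|\Gamma|=0$, then $|R_1^\Gamma|\les|D\oa|^2$ and $|\pl R_1^\Gamma|\les|D\oa||\pl D\oa|$. In every case Lemma \ref{product}(a) applies to $R_1^\Gamma$ and to $\pl R_1^\Gamma$. Since $[D\oa]_{m-1}\les\|\oa\|_m\le K$, we get from \eqref{hardy}
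\begin{equation}\label{R1}
\|\dv_aR_1^\Gamma\|_{(\iota+a)}\les\|R_1^\Gamma\|_{(\iota+a+1)}+\|\pl R_1^\Gamma\|_{(\iota+a+2)}\les\|\oa\|_m[D\oa]_k .
\end{equation}

\emph{Step 2: the linear commutator.} If $a=0$, then $R_2^\Gamma=0$. If $a\ge1$, then by \eqref{comm} $R_2^\Gamma$ is a combination, with constant coefficients, of components of $\Gamma'T$ with $a(\Gamma')=a-1$ and $|\Gamma'|\le k$. Since $\Gamma'T=W''(G)D\Gamma'\oa+R_1^{\Gamma'}$, we have
\begin{equation}\label{R2}
\|R_2^\Gamma\|_{(\iota+a)}^2\les\sum_{a(\Gamma')=a-1}e_{\Gamma'}+\|\oa\|_m^2[D\oa]_k^2 .
\end{equation}

\emph{Step 3: the curl.} By the Leibniz rule, $\Gamma V-\Theta(F_s,\eta)$ is a sum of terms $\Theta(\Gamma_1v,\Gamma_2\oa)$ with $|\Gamma_2|\ge1$. Lemma \ref{product}(b) gives
\begin{equation}\label{R3}
\|\Theta(F_s,\eta)\|_{(\iota+a+1)}\les[V]_k+\|v\|_m[D\oa]_k+\|v\|_k\|\oa\|_m .
\end{equation}

\emph{Step 4: summation.} For $0<\vartheta\le1$ define
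\[
E=\sum_{|\Gamma|\le k}\vartheta^{a(\Gamma)}e_\Gamma,\qquad \mathcal D=\sum_{|\Gamma|\le k}\vartheta^{a(\Gamma)}\|\Gamma v\|_{(\iota+a(\Gamma))}^2 .
\]
Sum the inequalities of Lemma \ref{linear} with these weights, using $\|R\|\|F_s\|\le\frac18\|F_s\|^2+2\|R\|^2$. The first term in \eqref{R2} involves only the level $a-1$. It therefore contributes at most $C_0\vartheta E$, with $C_0$ independent of $\vartheta$. Fix $\vartheta$ with $C_0\vartheta\le\delta$. The last term in \eqref{R3} contributes at most $\frac18\mathcal D+C\|\oa\|_m^2E$. By \eqref{R1}--\eqref{R3} and $\|G_s\|_{L^\infty}\les\|v\|_m$, all other terms are bounded by the right side of \eqref{energy}. \hfill$\Box$

\section{Existence and stability on bounded time intervals}
We use the following consequence of \cite[Theorems 2 and 4]{IT}, valid for all $n$ and $\ga>1$. For $b=0$ and smooth physical vacuum data, problem \eqref{euler} has a local solution with $(h,u)$ smooth up to the boundary. It can be continued as long as $h$ is bounded in $C^2$, $u$ is bounded in $C^1$, $|\nabla h|$ is bounded below on the boundary, and the boundary stays away from self-contact.

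\begin{lem}\label{local}
Problem \eqref{lag} has a local solution. A solution on $[0,T)$, $T<\infty$, extends beyond $T$ if $x(t)$ is uniformly bi-Lipschitz and $\sup\|x\|_m+\int_0^T\|x_t\|_mdt<\infty$.
\end{lem}

\begin{proof}
Divide time into steps of length $\Delta$. On each step $I$ solve the undamped problem, and at its end multiply $x_t$ by $\exp(-\int_Ib)$. By \eqref{curl}, $[V]_k$ never increases. Within each step Theorem \ref{apriori} applies with $\ve=\kappa=1$ and $\beta=0$, and $E$ does not increase between steps.

For $k=k_0$ we get $E_t\les(1+E)^{3/2}$ as long as the bounds involving $K$ hold. Since $\|x_t\|_m\les E^{1/2}$, these bounds and a bound on $E$ persist on an interval independent of $\Delta$. By the continuation criterion above, the approximate solutions exist on this interval. There \eqref{energy} is a linear inequality for every $k$, so $x$ and $x_t$ are bounded in every $C^j$. By the Arzel\`a--Ascoli theorem a subsequence of the maps $x$ converges, uniformly in time, in every $C^j$. The limit satisfies
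\[
x_t(t)=e^{-\int_0^tb}x_1+\int_0^te^{-\int_{t'}^tb}\cF(x(t'))\,dt',
\]
so it is a solution.

Under the hypotheses of the second claim, \eqref{energy} and \eqref{curl} bound $x$ and $x_t$ in every $C^j$. So they converge smoothly as $t\to T$, the limit of $x$ is an embedding, and we can restart.
\end{proof}

For equation \eqref{eq}, identity \eqref{curl} reads
\begin{equation}\label{g}
V(s)=g(s)V(0),\qquad g(s)=\exp\Big(-\int_0^s(1+\ve^{-1})\Big),\qquad (\ve g)_s=-(1+\ve-\ve_s)g .
\end{equation}

\begin{lem}\label{stab}
Let $k\ge k_0$, $K\ge1$ and $S\le K$. Suppose that $\ve\le K$ and $\ve_s\le\frac12+K\ve$ on $[0,S]$. Let $\bar\eta(s)$, $0\le s\le S$, be a smooth family of $K$-bi-Lipschitz embeddings with $\sup\|\bar\eta\|_k+\int_0^S\|\bar\eta_s\|_k^2ds\le K$. Let $\eta$ be a maximal solution of \eqref{eq} with
\[
\|\eta(0)\|_{C^{k+1}}+\sqrt{\ve(0)}\,\|v(0)\|_{C^{k+1}}\le K .
\]
Put $\zeta=\eta-\bar\eta$, $f=\ve\bar\eta_{ss}+(1+\ve)\bar\eta_s+N(\bar\eta)$, $\bar V=\Theta(\bar\eta_s,\bar\eta)$ and
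\[
d=\|\zeta(0)\|_1+\sqrt{\ve(0)}\,\|\zeta_s(0)\|_0+\sup\|f\|_0+\int_0^S[gV(0)-\bar V]_0\,ds .
\]
If $d\le d_0(k,K)$, then $\eta$ exists on $[0,S]$ and
\[
\sup_{[0,S]}\|\zeta\|_{k-1}^2+\int_0^S\|\zeta_s\|_{k-1}^2ds\le C(k,K)\,d^{2/k}.
\]
In particular, taking $d=0$, solutions are unique.
\end{lem}

\begin{proof}
Choose $d_1$ so that $\|\zeta\|_m\le d_1$ makes $\zeta$ Lipschitz with constant $1/(2K)$. Consider an interval starting at $0$ on which
\begin{equation}\label{boot}
\sup\|\zeta\|_m+\int\|\zeta_s\|_m\,ds\le d_1 .
\end{equation}
Such an interval exists for small $d$, by \eqref{interp}. From \eqref{g} we get $\int_0^Sg\les\ve(0)$, and so $\int[V]_k\les1$. Theorem \ref{apriori}, the bound $\ve\mathcal D\le2E$ and Gronwall's inequality give
\begin{equation}\label{high}
\sup\|\zeta\|_k^2+\int\|\zeta_s\|_k^2ds\les1 .
\end{equation}

Now apply Lemma \ref{linear} around $\bar\eta$, with $a=0$ and $F=\zeta$. The right side is $R=-f-(N(\eta)-N(\bar\eta)-N'(\bar\eta)\zeta)$. By Lemma \ref{weighted} and $k\ge2(n_0+4)$,
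\[
\|R\|_0\les d+\|\zeta\|_{C^2}^2\les d+\|\zeta\|_0\|\zeta\|_k\les d+e^{1/2}.
\]
Moreover $\Theta(\zeta_s,\bar\eta)=V-\bar V-\Theta(v,\zeta)$. Hence
\[
e_s+\tfrac12\|\zeta_s\|_0^2\les\big(1+\|v\|_m+\|\bar\eta_s\|_m\big)e+d^2+[V-\bar V]_0\,e^{1/2},
\]
and so $\sup\|\zeta\|_0^2+\int\|\zeta_s\|_0^2\les d^2$. Interpolation with \eqref{high} gives the stated estimate. For small $d$ it improves \eqref{boot}, and Lemma \ref{local} completes the continuity argument.
\end{proof}

\section{Proof of Theorem \ref{T1}}
In this section we consider \eqref{eq} from a time $s_0$ such that
\begin{equation}\label{H}
\ve+|\ve_s|\le\tfrac12e^{-c(s-s_0)}\qquad\text{for }s\ge s_0 .
\end{equation}
By \eqref{eps}, this holds for all large $s_0$, and it holds for all $s_0\ge0$ when $\mu$ is large.

\subsection{Decay in the lowest norm}
For densities $\varrho\ge0$ with the same mass as $\sa_+^\iota$, put $\mathcal U(\varrho)=\int(\frac12|z|^2\varrho+\ga^{-1}\varrho^\ga)dz$. The entropy inequality of \cite{CT,Ot} states that
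\[
0\le\mathcal U(\varrho)-\mathcal U(\sa_+^\iota)\le\frac12\int\varrho\,|z+\nabla\varrho^{\ga-1}|^2dz .
\]
We need it only for compactly supported $\varrho$ with $\varrho^{\ga-1}$ Lipschitz. For an embedding $\eta$, define $\varrho$ by $\varrho(\eta)=\sa^\iota/J$. Then $\mathcal U(\varrho)=\int_B(\frac12\sa^\iota|\eta|^2+\sa^{\iota+1}W(G))dy$. So $U=\mathcal U(\varrho)-\mathcal U(\sa_+^\iota)$ satisfies
\begin{equation}\label{ent}
0\le U\le\tfrac12\|N(\eta)\|_0^2,\qquad U_s=\langle N(\eta),v\rangle .
\end{equation}
The error in Darcy's law is $w=v+N(\eta)$. By \eqref{eq},
\begin{equation}\label{w}
\ve w_s+w=\ve\big(N'(\eta)v-v\big).
\end{equation}

\begin{lem}\label{low}
Assume \eqref{H}. Let $\eta$ be a $K$-bi-Lipschitz solution on $[s_0,S)$ with $\|\eta\|_{C^2}\le K$. Then, with a constant depending on $K$,
\[
\int_{s_0}^Se^{\frac c2(s-s_0)}\big(\|v\|_0^2+\|N(\eta)\|_0^2\big)ds\les\big(\ve\|v\|_0^2+\|N(\eta)\|_0^2\big)(s_0)+\int_{s_0}^Se^{-c(s-s_0)}\|v\|_{C^2}^2ds .
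\]
\end{lem}

\begin{proof}
From \eqref{w}, \eqref{H}, \eqref{ent} and $c\le1$ we get
\[
\Big(\pl_s+\frac c2\Big)\big(\ve\|w\|_0^2\big)+\frac34\|w\|_0^2\le C\ve^2\|v\|_{C^2}^2,\qquad
\Big(\pl_s+\frac c2\Big)U+\frac14\|N(\eta)\|_0^2\le\frac12\|w\|_0^2 .
\]
Add these, multiply by $e^{c(s-s_0)/2}$, integrate, and use $v=w-N(\eta)$.
\end{proof}

\subsection{Solutions near equilibrium}
Put $d_k=\|\oa(s_0)\|_{C^{k+1}}+\sqrt{\ve(s_0)}\,\|v(s_0)\|_{C^{k+1}}$ for $k\ge k_0$.

\begin{prop}\label{small}
For every $k\ge k_0$ there are positive $\delta_k,\delta_k',C_k$, independent of $\mu$ and $s_0$, such that the following holds under \eqref{H}.

{\rm(a)} If a solution on $[s_0,S)$ satisfies $\sup\|\oa\|_m+\int\|v\|_mds\le\delta_k$, then
\begin{equation}\label{bound}
\sup_{[s_0,S)}\|\oa\|_{k-1}+\int_{s_0}^S\|v\|_{k-1}ds\le C_kd_k(1+d_k).
\end{equation}

{\rm(b)} If $d_k\le\delta_k'$, then the solution is uniformly regular and \eqref{bound} holds with $S=\infty$.
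\end{prop}

\begin{proof}
(a) Shift time so that $s_0=0$, and put $d=d_k(1+d_k)$. By \eqref{g} and \eqref{H},
\[
\int[V]_k\,ds\le2\ve(0)[V(0)]_k\les d .
\]
Use Theorem \ref{apriori} with $K=2$ and $\delta=c/(8k)$. Take $\delta_k$ so small that $\eta$ is $2$-bi-Lipschitz and $C\delta_k^2\le\delta$. Gronwall's inequality gives
\[
\int e^{-cs/(4k)}\|v\|_k^2\,ds\les d^2 .
\]
Lemma \ref{low} then gives $\int e^{cs/2}(\|v\|_0^2+\|N(\eta)\|_0^2)ds\les d^2$. By \eqref{interp} and H\"older's inequality,
$\int e^{cs/(4k)}\|v\|_{k-1}^2ds\les d^2$. This implies \eqref{bound}.

(b) Since $m\le k-1$, estimate \eqref{bound} improves the hypothesis of (a) when $d_k$ is small. By Lemma \ref{local} the solution is global.

It remains to bound the higher norms, which need not be small. By \eqref{emb} and the choice of $k_0$, $\|v\|_{C^{m+2}}$ is integrable. So $\eta$ converges in $C^{m+2}$ to an embedding $\eta_\infty$. Since $\|N(\eta)\|_0$ is square integrable, $N(\eta_\infty)=0$, and $\eta_\infty$ is a relabeling by Lemma \ref{labels}(c).

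Let $k'\ge k_0$ be arbitrary. By Lemma \ref{labels}(b), applied to $\eta_\infty^{-1}$, there is a smooth relabeling $\chi$ with $\|\eta_\infty\circ\chi-y\|_m\le\delta_{k'}/2$. The solution $\eta\circ\chi$ satisfies the hypothesis of (a) for $k'$, from some later time on. So it is bounded in $\|\cdot\|_{k'-1}$, and $\eta$ is bounded in $C^j$ whenever $2j+n_0\le k'-1$.
\end{proof}

\subsection{Convergence and openness}
We write $f=\cO(a)$ if $\|f(s)\|_{C^j}=O(e^{-a's})$ as $s\to\infty$, for every $j$ and every $a'<a$. By Lemma \ref{weighted}, for $a>0$ this holds as soon as $f$ is bounded in every $C^j$ and $\|f\|_0=O(e^{-a's})$ for every $a'<a$.

\begin{lem}\label{conv}
For a uniformly regular solution, $v$ is bounded in every $C^j$, and $\eta-\eta_\infty=\cO(c/4)$ for a smooth relabeling $\eta_\infty$.
\end{lem}

\begin{proof}
The bound on $v$ follows from \eqref{fast} and $\ve v_s+(1+\ve)v=-N(\eta)$. By Lemma \ref{low}, $\eta$ has a limit with $\|\eta-\eta_\infty\|_0\les e^{-cs/4}$. Interpolation gives convergence in every $C^j$. Lemma \ref{low} also gives $N(\eta_\infty)=0$, so Lemma \ref{labels}(c) applies.
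\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\eta=Y(s)y$, equation \eqref{eq} becomes
\begin{equation}\label{aff}
\ve Y''+(1+\ve)Y'+\nabla\Psi(Y)=0,\qquad\Psi(Y)=\tfrac12Y:Y+\iota(\det Y)^{1-\ga}.
\end{equation}
The sublevel sets of $\Psi$ are compact in $\{\det Y>0\}$. The quantity $\frac\ve2|Y'|^2+\Psi(Y)$ has derivative $-(1+\ve-\ve_s/2)|Y'|^2$. So it is bounded on bounded intervals by Gronwall's inequality, and it is nonincreasing once \eqref{H} holds. Hence affine solutions are uniformly regular.

Now let $\bar\eta$ be any uniformly regular solution. Composing all data with one smooth relabeling, we may assume by Lemma \ref{conv} that $\bar\eta\to y$. Choose $S$ so large that \eqref{H} holds for all $s_0\ge S-1$, and
\[
\|\bar\eta-y\|_{C^{k_0+1}}+\sqrt\ve\,\|\bar\eta_s\|_{C^{k_0+1}}\le\delta_{k_0}'/2\quad\text{on }[S-1,S].
\]
Let $k=2k_0+n_0+3$ and $k_*=k+1$, so that $\|\cdot\|_{C^{k_0+1}}\les\|\cdot\|_{k-1}$. For data close to those of $\bar\eta$ in $C^{k_*}$, Lemma \ref{stab} applies with a fixed large $K$, with $f=0$ and with $d$ small. So the solution exists on $[0,S]$ and satisfies $d_{k_0}\le\delta_{k_0}'$ at some $s_0\in[S-1,S]$. By Proposition \ref{small}(b) it is uniformly regular.
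\end{proof}

\section{Proof of Theorem \ref{T2}}
Write $x^0(\tau)=e^s\eta^0(s)$ with $e^{qs}=1+q\tau$. Darcy's law $x^0_\tau=\cF(x^0)$ becomes
\begin{equation}\label{darcy}
\eta^0_s+N(\eta^0)=0,\qquad\eta^0(0)=x_0 .
\end{equation}

\emph{Step 1: the Darcy flow is smooth up to $s=0$.} This step needs no assumption on the Darcy evolution. For large $\mu$, solve \eqref{eq} with $\eta(0)=x_0$ and $v(0)=0$, so that $V=0$. Let $S_0\le1$. As long as $\int\|v\|_mds$ is small, Theorem \ref{apriori} bounds $\sup\|\eta\|_k+\int\|v\|_k^2ds$ for every $k$, uniformly in $\mu$. In particular $\int_0^{S_0}\|v\|_mds\les\sqrt{S_0}$, so the bounds close for an $S_0$ independent of $\mu$.

As $\mu\to\infty$, a subsequence converges in $C([0,S_0];C^j)$ for every $j$. By \eqref{eps}, $\ve\eta_{ss}=(\ve v)_s-\ve_sv\to0$ in distributions. So the limit is a smooth solution of \eqref{darcy}. Its density is a weak solution of \eqref{pme}, and such solutions are unique \cite{Va}.

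If the Darcy evolution is smooth, the free boundary moves with velocity $-\nabla h$. The flow of this field then continues $\eta^0$ to a smooth family of embeddings for all $s\ge0$.

\emph{Step 2: the two classes of examples.} The main theorem of \cite{DHL} says that if $h_0$ is smooth up to the boundary, nondegenerate there, and $\sqrt{h_0}$ is concave on its support, then the free boundary is smooth and $h$ is smooth up to it for all $\tau>0$. Nondegeneracy persists, because $h(x^0)=\sa(\det Dx^0)^{1-\ga}$ along the flow of the smooth field $-\nabla h$.

For $n=1$, the positivity set remains an interval. By Step 1 both ends move from the start, and their speeds then stay positive \cite[Chapter 15]{Va}. By \cite{AV}, a moving interface is $C^\infty$ and $h$ is $C^\infty$ up to it.

\emph{Step 3: the Darcy flow converges.} Let $\tilde h(s,z)=e^{(q-2)s}h(\tau,e^sz)$, and let $\tilde\Omega(s)$ be its positivity set. We use two results of Kienzler, Koch and V\'azquez. By \cite[Theorem 2]{KKV}, for large $s$,
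\begin{equation}\label{sandwich}
(\sa-Ce^{-s})_+\le\tilde h\le(\sa+Ce^{-s})_+ .
\end{equation}
By \cite[Theorem 1]{KKV}, there is $\delta_0>0$ with the following property. Suppose that the enthalpy of a solution lies between the travelling waves $(\tau+z_n\mp\delta_0)_+$ in a unit backward cylinder. Then in the cylinder of half the size all derivatives of its gradient are bounded up to the free boundary by universal constants, and the free boundary is uniformly smooth.

On a cylinder of size $r$ at a boundary point, the Barenblatt enthalpy lies between two travelling waves at distance $O(r^2)$. By \eqref{sandwich} and scaling, the second result therefore applies at a fixed small scale $r$ for all large $s$. Away from the boundary, interior parabolic estimates apply. Thus the domains $\tilde\Omega(s)$ are uniformly smooth, and $\tilde h$ is bounded in every $C^j(\tilde\Omega(s))$. Interpolation with \eqref{sandwich} gives $\|\tilde h-\sa\|_{C^j(\tilde\Omega(s))}\les e^{-s/2}$.

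Equation \eqref{darcy} says that $\eta^0$ is the flow of $-\nabla(\tilde h-\sa)$, and this field extends to $\R^n$ with the same bounds. So $\eta^0$ converges in every $C^j$ to an embedding at which $N$ vanishes. By Lemma \ref{labels}(c), the limit is a smooth relabeling. Composing with its inverse, which does not depend on $\mu$, we may assume that $\eta^0\to y$.

\emph{Step 4: the initial layer.} The data for \eqref{eq} are $\eta(0)=x_0$ and $v(0)=\mu x_1-x_0$, and $\ve(0)=\mu^{-2}$. So $\sqrt{\ve(0)}\,v(0)$ is bounded in every $C^j$. With $g$ from \eqref{g}, put
\[
\bar\eta=\eta^0+\ell,\qquad\ell(s)=\big(v(0)-\eta_s^0(0)\big)\int_0^sg .
\]
Then $\bar\eta$ has the same data as $\eta$, and $\ve\ell_{ss}+(1+\ve)\ell_s=0$. For large $\mu$ we have $(\ve g)_s\le-g/2$, so $\int_0^\infty g^2\le\int_0^\infty g\le2\mu^{-2}$. Hence, for every $j$,
\[
\sup\|\ell\|_{C^j}+\int\|\ell_s\|_{C^j}ds\les\mu^{-1},\qquad\int\|\ell_s\|_{C^j}^2ds\les1 .
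\]
Since $\ve\les1/\mu$, we also have $\ell_s\to0$ uniformly for $s\ge1$ as $\mu\to\infty$.

On a fixed interval $[0,S]$, the defect of $\bar\eta$ is
\[
f=\ve(\eta^0_{ss}+\eta^0_s)+N(\eta^0+\ell)-N(\eta^0)=O(\mu^{-1}).
\]
As $\Theta(\eta_s^0,\eta^0)=0$, both $\int[\bar V]_0$ and $\int[gV(0)]_0$ are $O(\mu^{-1})$. So for every $k$, Lemma \ref{stab} applies with $K$ independent of $\mu$ and $d=O(\mu^{-1})$. Thus $\eta$ exists on $[0,S]$ for large $\mu$, and for every $j$,
\begin{equation}\label{finite}
\sup_{[0,S]}\|\eta-\eta^0\|_{C^j}+\int_1^S\|v-\eta^0_s\|_{C^j}^2ds\to0\qquad(\mu\to\infty).
\end{equation}

\emph{Step 5: conclusion.} Fix $k\ge k_0$ and $0<\delta\le\delta_k'$. Choose $S\ge2$ such that $\|\eta^0-y\|_{C^{k+1}}\le\delta/2$ for $s\ge S-1$. By \eqref{finite} and \eqref{eps}, for all large $\mu$ there is $s_0\in[S-1,S]$ at which $d_k\le\delta$ and \eqref{H} holds. By Proposition \ref{small}(b), the solution is uniformly regular and $\|\eta-y\|_{k-1}\les\delta$ for $s\ge s_0$.

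Since $k$ and $\delta$ are arbitrary, $\sup_{s\ge0}\|\eta-\eta^0\|_{C^j}\to0$ for every $j$. Finally, $|\log(\ta/\nu)|\les\mu^{-1}$ by \eqref{eps}, and $\eta^0,\eta^0_s$ are bounded in $C^j$. This gives \eqref{relax}. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}\label{S8}
\subsection{The linearized operator}
By \eqref{grad}, the operator $L=N'(y)$ is
\[
Lf=\nabla\big(y\cdot f-(\ga-1)\sa\dv f\big).
\]
Its spectrum is known from \cite{Se1}; we recall the short computation. By \eqref{N}, $L$ is symmetric for $\langle\cdot,\cdot\rangle$ on smooth fields. It preserves the polynomial fields of degree at most $j$, for each $j$. So there is an orthonormal basis of polynomial eigenfields.

An eigenfield with nonzero eigenvalue is a gradient, and
\[
L\nabla\psi=\nabla\big(y\cdot\nabla\psi-(\ga-1)\sa\Delta\psi\big).
\]
If $\psi$ is $|y|^{2j}$ times a homogeneous harmonic polynomial of degree $l$, the expression in parentheses is $\Lambda_{l,j}\psi$ plus terms of lower degree. So the nonzero eigenvalues are the $\Lambda_{l,j}$ with $(l,j)\ne(0,0)$, each of finite multiplicity. The eigenvalue $1$ belongs to the constant fields. The eigenvalue $2$ belongs to the fields $Qy$ with $Q$ symmetric and trace-free. All other positive eigenvalues are at least $\min\{3,q\}$.

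\begin{lem}\label{spec}
Let $z(s)$ be bounded in every $C^j$, with $\|z\|_0\to0$ and $z_s+Lz=\cO(a)$, where $a>0$. Then there are polynomial fields $z_\Lambda$ with $Lz_\Lambda=\Lambda z_\Lambda$ such that
$z=\sum_{0<\Lambda<a}e^{-\Lambda s}z_\Lambda+\cO(a)$.
\end{lem}

\begin{proof}
Take $a'<a$ larger than every eigenvalue below $a$. Let $\Pi_\Lambda$ be the projection onto the eigenspace of an eigenvalue $\Lambda<a$. Then $\|(e^{\Lambda s}\Pi_\Lambda z)_s\|_0\les e^{(\Lambda-a')s}$. Integrating from infinity gives $\|\Pi_\Lambda z-e^{-\Lambda s}z_\Lambda\|_0\les e^{-a's}$, and $z_0=0$ because $z\to0$. By Duhamel's formula, the projection onto all eigenvalues $\ge a$ is $O(e^{-a's})$ in $\|\cdot\|_0$. The remainder is bounded in every $C^j$, so it is $\cO(a)$.
\end{proof}

\subsection{The first correction}
Since $\int\sa^\iota\cF(x)dy=0$, we have $x_c''+bx_c'=0$, and $x-x_c$ is again a uniformly regular solution. Both $x_c-x_\infty$ and $x_c'$ decay faster than any power of $t$. By Lemma \ref{ode} they can be absorbed in all the error terms of the theorem. So we may assume $x_c=0$.

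Take $\chi=\eta_\infty^{-1}$ from Lemma \ref{conv}, and replace $\eta$ by $\eta\circ\chi$. Then
\[
\oa=\cO(c/4),\qquad\int\sa^\iota\oa\,dy=0 .
\]
Suppose that $\oa=\cO(a)$ for some $a>0$. Then $N(\eta)=\cO(a)$, and $v=\cO(a)$ by \eqref{eq} and \eqref{fast}. Next, \eqref{w}, \eqref{eps} and \eqref{fast} give $w=\cO(a+c)$. Therefore
\[
\oa_s+L\oa=w-\big(N(\eta)-L\oa\big)=\cO(a_1),\qquad a_1=a+\min\{a,c\}.
\]
Apply Lemma \ref{spec}. The eigenvalue $1$ does not contribute, because $\oa$ has weighted mean zero. So $\oa=\cO(\min\{2,a_1\})$, and after finitely many repetitions $\oa=\cO(2)$. One more application, with $a_1=2+c$, gives
\[
\oa=e^{-2s}Qy+\cO(a_*),\qquad v=w-N(\eta)=-2e^{-2s}Qy+\cO(a_*).
\]
As $\tr Q=0$, we also have $J=1+\cO(a_*)$. Part (i) follows from $X=\ta\eta$, $X_t=\ta'(\eta+v)$ and $\rho(t,X)=\ta^{-n}\bar\rho_0/J$.

For $|y|=1$, part (i) gives
\[
|X-\ta y|\le\ta^{-1}(|Q|+o(1)),\qquad |X|=\ta+\ta^{-1}(y\cdot Qy+o(1)),
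\]
and \eqref{haus} follows. If $\la=0$, Lemma \ref{ode} gives $\ta-\nu=O(\nu^{1-q}\log\nu)=o(\nu^{-1})$, so $\ta$ may be replaced by $\nu$.

\subsection{Optimality}
Let $n\ge2$ and fix $a\in(2,a_*)$. Take $s_0$ large, and solve \eqref{aff} with $Y(s_0)=\operatorname{diag}(1+\delta,1,\dots,1)$ and $Y'(s_0)=0$, where $\delta>0$. As $\delta\to0$, the corresponding data at $t=0$ tend to $(y,y/\mu)$, by continuous dependence for ordinary differential equations.

The matrix $Y$ stays diagonal. On positive diagonal matrices, $\Psi$ is strictly convex with minimum at $I$. So $Y$ stays close to $I$ for $s\ge s_0$, and its limit, being a relabeling, is $I$. The difference $z=Y_{11}-Y_{22}$ solves
\[
\ve z''+(1+\ve)z'+\Lambda(s)z=0,\qquad\Lambda(s)=1+\frac{(\det Y)^{1-\ga}}{Y_{11}Y_{22}},
\]
and $\Lambda(s)$ is uniformly close to $2$. As long as $z>0$, the ratio $r=z'/z$ satisfies
\[
\ve r'=-\ve r^2-(1+\ve)r-\Lambda(s),\qquad r(s_0)=0 .
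\]
For large $s_0$ and small $\delta$, the right side is positive at $r=-a$. Hence $r>-a$ and $z\ge\delta e^{-a(s-s_0)}$ for all $s\ge s_0$. If $Q$ were zero, we would have $z=\cO(a_*)$. So $Q\ne0$, and (ii) is proved.

\subsection{The complete expansion}
Let $\la=0$. We now rescale by $\nu$ instead of $\ta$. Put $s=\log\nu$, $X=\nu\eta$, $\oa=\eta-y$ and $\ve=\mu^{-2}e^{-qs}$. Since $\mu\nu'=\nu^{1-q}$, equation \eqref{lag} becomes
\begin{equation}\label{new}
\oa_s+L\oa=-\ve\big(\oa_{ss}+(2-q)\oa_s+(1-q)(y+\oa)\big)-\big(N(y+\oa)-L\oa\big).
\end{equation}
By (i) and Lemma \ref{ode}, $\oa=\cO(2)$. Differentiating \eqref{new} in $s$ and using \eqref{fast}, we see by induction that every $\pl_s^i\oa$ is bounded in every $C^j$.

Let $\mathcal P$ be the set of finite sums of terms $s^ie^{-\Lambda s}P(y)$, where $P$ is a polynomial field and $\Lambda$ is a sum of eigenvalues $\ge2$. Note that $q=\Lambda_{0,1}$ is such an eigenvalue. We show that $\oa\in\mathcal P+\cO(a)$ implies $\oa\in\mathcal P+\cO(a+2)$, for $a\ge2$.

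By interpolation in $s$, the $s$-derivatives of the remainder are also $\cO(a)$. The last term of \eqref{new} is at least quadratic in $\oa$, and its Taylor coefficients are polynomials in $y$. So the right side of \eqref{new} equals $P_1+\cO(a+2)$ with $P_1\in\mathcal P$. A polynomial field is a finite sum of eigenfields, so there is $P_2\in\mathcal P$ with $\pl_sP_2+LP_2=P_1$. Now apply Lemma \ref{spec} to $\oa-P_2$. The eigenvalue $1$ does not contribute, because $\oa-P_2=\cO(2)$. Hence $\oa\in\mathcal P+\cO(a+2)$, and (iii) follows by induction. \hfill$\Box$

\end{document}
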